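\documentclass[a4paper,10pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,esint,dsfont}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Lat}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\per}{\mathrm{per}}
\newcommand{\dir}{\mathrm{dir}}
\newcommand{\re}{\mathrm e}
\newcommand{\ri}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathds 1}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The exact convergence rate of supercell calculations\\ in the reduced Hartree-Fock model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
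Gontier and Lahbabi proved that supercell calculations in the reduced Hartree-Fock model converge exponentially fast for insulators. We determine the exponent. For every insulator, point nuclei allowed, the complex band structure defines a norm $\tau$. The error is governed by $\re^{-\tau(R)}$, where $R$ is the shortest period of the supercell in this norm, and no larger norm has this property for all supercells. For a generic insulator, $\tau$ is the decay rate of the density matrix. We also compute the best exponent that the band edges alone can guarantee, and show that exponential convergence fails whenever occupied and empty bands overlap.
\end{abstract}

\section{Introduction}

The ground state of a perfect crystal is computed in practice on a finite grid of quasi-momenta~\cite{MP} or, equivalently, in a supercell. The size of the grid needed for a given accuracy varies widely from one insulator to another. We identify the quantity that controls it in the reduced Hartree-Fock (rHF) model~\cite{CDL,CLL}.

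Let $e_\per$ be the rHF energy per unit cell of the crystal, and $e_L$ that of the supercell made of $L^3$ cells. The convergence of $e_L$ to $e_\per$ is due to Canc\`es, Deleurence and Lewin~\cite{CDL}. For insulators with a square-integrable nuclear density, Gontier and Lahbabi~\cite{GL} proved that
\begin{equation}\label{eq:GL}
|e_L-e_\per|\le C\re^{-\alpha L}\quad\text{for some }\alpha>0,
\end{equation}
with similar bounds for the density and the mean-field potential. Their exponent is not meant to be sharp. It involves the $L^\infty$ norm of the potential, it is at most a lattice-dependent multiple of $\min(1,g)$, where $g$ is the gap, and it is reduced further in passing to the nonlinear model. Later work treats defects~\cite{GL2}, metals in linear models~\cite{CEGLL}, and exchange and correlation terms~\cite{XLL}. To our knowledge, the true exponent for insulators has not been determined.

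We allow any sublattice $\Lambda$ of the crystal lattice $\Lat$ as the lattice of the supercell. Our main result attaches to each insulator a norm $\tau$ on $\R^3$ such that the supercell energies $e_\Lambda$ and densities $\rho_\Lambda$ satisfy
\begin{equation}\label{eq:intro}
\limsup_{\tau(\Lambda)\to\infty}\frac{\log\big(|e_\Lambda-e_\per|+\|\rho_\Lambda-\rho_0\|_{L^\infty}\big)}{\tau(\Lambda)}=-1,
\qquad \tau(\Lambda):=\min_{R\in\Lambda\setminus\{0\}}\tau(R),
\end{equation}
where $\rho_0$ is the density of the crystal. In particular, the convergence is never uniformly faster than exponential. This supports and refines the practice of ranking grids by their shortest period~\cite{WMM}. We also show that~\eqref{eq:GL} holds with
\begin{equation}\label{eq:h}
\alpha=h\min_{R\in\Lat\setminus\{0\}}|R|,\qquad
h:=\sqrt{2(b-\Sigma)}\,\max_{u\in\R}Z(u,k),\qquad k^2:=\frac{b-a}{b-\Sigma}.
\end{equation}
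Here $\Sigma$ is the bottom of the spectrum, $(a,b)$ is the gap and $Z$ is Jacobi's zeta function. This value is optimal for every $k\in(0,1)$. With $g=b-a$, one has $h\sim g/(2\sqrt{2(b-\Sigma)})$ as $k\to0$ and $h\sim\sqrt{2g}$ as $k\to1$. These are the weak-binding and tight-binding laws discussed in~\cite{IA,Kohn}.

The link between exponential decay and complex bands goes back to Kohn~\cite{Kohn} and des Cloizeaux~\cite{dC}. We apply it to Riemann sums, as in~\cite{GL}. Our explicit bounds are of Combes--Thomas type~\cite{CT}. In dimension one they belong to the theory of the quasi-momentum map~\cite{MO}, and a similar elliptic integral gives the decay of spectral projectors of banded matrices, see~\cite[Section 4.4]{BR} and the references there. The result on generic crystals combines perturbations of the potential, in the spirit of~\cite{Uhl}, with the simplest case of Hopf's lemma on bilinear maps. It rests on a local irreducibility property in which the potential is a variable, and does not use the global irreducibility of Bloch varieties~\cite{Liu}.

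Sections~\ref{sec:models} and~\ref{sec:results} contain the models and the results, and Section~\ref{sec:Bloch} the Bloch theory. We treat the linear case in Section~\ref{sec:linear}, the nonlinear case in Section~\ref{sec:nonlinear} and generic crystals in Section~\ref{sec:generic}. Section~\ref{sec:examples} gives exactly solvable examples. Constants $C$ may depend on the crystal, but never on the supercell.

\section{Presentation of the models}\label{sec:models}

Let $\Gamma$ be a unit cell of $\Lat$, and $\Gamma^*$ a unit cell of the dual lattice $\Lat^*$. The subscript ``per'' refers to $\Lat$-periodic functions. Let $G\in L^2_\per$ be the periodic Coulomb kernel with mean zero, and $D(f):=\int_\Gamma(f*G)f$. The nuclear charge $\mu$ is the sum of a real function of $L^2_\per$ and of finitely many point charges per cell. We set $N:=\mu(\Gamma)>0$ and $U:=-\mu*G\in L^2_\per$. We omit the self-energy of the nuclei, which is the same per cell in both models.

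\subsection{The supercell rHF model}

A \emph{supercell} is a pair $(\Lambda,\theta)$, where $\Lambda\subset\Lat$ is a sublattice of finite index $n$ and $\theta\in\R^3$. The orbitals satisfy $\psi(x+R)=\re^{\ri\theta\cdot R}\psi(x)$ for $R\in\Lambda$. The energy per unit cell is
\[
e_{\Lambda,\theta}:=\frac1n\inf\Big\{\Tr\big((-\tfrac12\Delta+U)\gamma\big)+\tfrac12D_\Lambda(\rho_\gamma)\ :\ 0\le\gamma\le1,\ \Tr\gamma=nN,\ \Tr(-\Delta\gamma)<\infty\Big\},
\]
where $D_\Lambda$ is the analogue of $D$ for the lattice $\Lambda$. It equals $nD$ on $\Lat$-periodic functions.

As in~\cite[Theorem 4]{CDL}, minimizers exist by the direct method. The functional is convex, and strictly convex in the density, so they share one density $\rho_{\Lambda,\theta}$. This density is $\Lat$-periodic, because $\Lat$-translations preserve the problem. Every minimizer also minimizes $\Tr((-\frac12\Delta+V_{\Lambda,\theta})\gamma)$ under the same constraints, where $V_{\Lambda,\theta}:=U+\rho_{\Lambda,\theta}*G$.

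The case of~\cite{GL} is $(\Lambda,\theta)=(L\Lat,0)$, for which we write $e_L$ and $\rho_L$. For a norm $\nu$ on $\R^3$ we put $\nu(\Lambda):=\min_{R\in\Lambda\setminus\{0\}}\nu(R)$. For the Euclidean norm we write $\ell(\Lambda)$. A statement holds \emph{for large supercells} if it holds whenever $\ell(\Lambda)$ exceeds some constant.

\subsection{The rHF model for perfect crystals}

The energy $e_\per$ is the minimum of $\underline{\Tr}\big((-\frac12\Delta+U)\gamma\big)+\frac12D(\rho_\gamma)$ over the operators $0\le\gamma\le1$ on $L^2(\R^3)$ that commute with $\Lat$-translations and satisfy $\underline{\Tr}\,\gamma=N$. Here $\underline{\Tr}$ is the trace per cell. The minimizer $\gamma_0$ is unique~\cite{CDL,CLL}. With $\rho_0$ its density, it is characterized by $\int_\Gamma\rho_0=N$ and
\begin{equation}\label{eq:sc}
\gamma_0=\1(H_0<\eps_F),\qquad H_0=-\tfrac12\Delta+V_0,\qquad V_0=U+\rho_0*G .
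\end{equation}
The hypothesis of~\cite{GL} is
\[
\textbf{(A1)}\qquad \eps_F\text{ lies in a spectral gap of }H_0 .
\]

\section{Main results}\label{sec:results}

For a real $V\in L^2_\per$ and $z\in\C^3$, let $H(z):=\frac12(-\ri\nabla+z)^2+V$ act on $L^2_\per$, with domain $H^2_\per$. For real $q$, its eigenvalues are $\eps_1(q)\le\eps_2(q)\le\cdots$. When $N$ is an integer, we set
\[
\Sigma:=\min\eps_1,\qquad a:=\max\eps_N,\qquad b:=\min\eps_{N+1}.
\]
For $V=V_0$, hypothesis (A1) means that $N$ is an integer and $a<b$.

We say that $V$ has a \emph{direct gap} if $\eps_N(q)<\eps_{N+1}(q)$ for all $q\in\R^3$. In that case, let $P(q)$ be the projector on the $N$ lowest eigenvalues, $S(q)$ their sum, and $\varrho(q)\in L^\infty_\per$ the density of $P(q)$. Let $\gamma$ be the operator on $L^2(\R^3)$ with Bloch fibers $P(q)$. We put
\[
h_\dir:=\frac12\min_{q}\Big(\sqrt{2(\eps_{N+1}(q)-\Sigma)}-\sqrt{2(\eps_N(q)-\Sigma)}\Big)>0 .
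\]
If $a<b$, we define $h$ by~\eqref{eq:h}. Recall that $Z(u,k)$ is the periodic primitive of $\mathrm{dn}^2(u,k)$ minus its mean value, with $Z(0,k)=0$.

For an $\Lat^*$-periodic function $f(q)=\sum_{R\in\Lat}\hat f(R)\re^{\ri q\cdot R}$ with values in a Banach space, let
\[
K(f):=\operatorname{int}\Big\{y\in\R^3:\ \sum_{R\in\Lat}\|\hat f(R)\|\,\re^{|y\cdot R|}<\infty\Big\}.
\]
This set is convex and symmetric, and $\R^3+\ri K(f)$ is the largest such tube on which $f$ is holomorphic. We define $K_\gamma$ by the same formula, with $\|\1_\Gamma\gamma\1_{\Gamma+R}\|$ in place of $\|\hat f(R)\|$. It records the exponential decay of $\gamma$ in all directions. Finally,
\[
K_S:=K(S),\qquad K:=K(S)\cap K(\varrho),\qquad \tau(x):=\sup_{y\in K}y\cdot x .
\]
We begin with the linear model (see Section~\ref{sec:linear} for the proof).

\begin{proposition}[The linear model]\label{prop:lin}
Let $V\in L^2_\per$ have a direct gap.
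\begin{enumerate}
\item[(i)] $K_\gamma\subset K\subset K_S$. The set $K_\gamma$ contains the open ball of radius $h_\dir$ about $0$ and, if $a<b$, the one of radius $h$.
\item[(ii)] For all $y\in\overline{K_S}$ and $R\in\Lat$ with $y\cdot R\ne0$,
\begin{equation}\label{eq:Cara}
|\hat S(R)|\le\frac{N|y|^2}{4\sinh^2(y\cdot R/2)} .
\end{equation}
\item[(iii)] $K_S$ is bounded. In particular, $\tau$ is a norm.
\end{enumerate}
\end{proposition}

In the remaining statements, all these objects are those of $V=V_0$. The next theorem, proved in Section~\ref{sec:nonlinear}, is our main result. It implies~\eqref{eq:intro}.

\begin{theorem}[Exact rate for the rHF supercell model]\label{th:main}
Assume (A1).
\begin{enumerate}
\item[(i)] For every $s<1$ and for large supercells,
\[
|e_{\Lambda,\theta}-e_\per|\le C\re^{-\tau(\Lambda)},\qquad
\|\rho_{\Lambda,\theta}-\rho_0\|_{L^\infty}+\|V_{\Lambda,\theta}-V_0\|_{L^\infty}\le C_s\re^{-s\tau(\Lambda)} .
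\]
\item[(ii)] Conversely, let $\nu$ be a norm such that $|e_{\Lambda,0}-e_\per|+\|\rho_{\Lambda,0}-\rho_0\|_{L^\infty}\le C\re^{-\nu(\Lambda)}$ for large supercells. Then $\nu\le\tau$.
\end{enumerate}
\end{theorem}

For the supercells of~\cite{GL}, we obtain an explicit exponent that cannot be improved.

\begin{theorem}[Optimal exponent in terms of the band edges]\label{th:explicit}
\leavevmode
\begin{enumerate}
\item[(i)] Assume (A1) and let $\alpha:=\ell(\Lat)\max(h,h_\dir)$. For every $s<1$ and all large $L$,
\[
|e_L-e_\per|\le C\re^{-\alpha L},\qquad \|\rho_L-\rho_0\|_{L^\infty}\le C_s\re^{-s\alpha L}.
\]
\item[(ii)] For all $r\in(0,1)$ and $\eta>0$, there is a smooth positive $\mu$ on a cubic lattice that satisfies (A1) with $(a-\Sigma)/(b-\Sigma)=r$, and for which $|e_L-e_\per|\ge\re^{-(1+\eta)h\ell(\Lat)L}$ for all large $L$.
\end{enumerate}
\end{theorem}

Part (i) follows from Theorem~\ref{th:main}(i) and Proposition~\ref{prop:lin}(i). Part (ii) is proved in Section~\ref{sec:examples}. As $r\to1$, the lower bound $\frac12(\sqrt{2(b-\Sigma)}-\sqrt{2(a-\Sigma)})$ for $h_\dir$ is equivalent to $h$. Hence the factor $\frac12$ in $h_\dir$ is optimal too.

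A priori, singularities of $P$ could cancel in $S$ and $\varrho$. We prove in Section~\ref{sec:generic} that this is exceptional.

\begin{theorem}[Generic insulators]\label{th:generic}
Fix $\mu$ and $p\in[2,\infty]$, and let $X$ be the space of real functions of $L^p_\per$ with mean zero. The set $\mathcal M$ of all $m\in X$ such that $\mu+m$ satisfies (A1) is open. For $m$ in a residual subset of $\mathcal M$, the crystal $\mu+m$ has the following properties.
\begin{enumerate}
\item[(i)] $K_S=K=K_\gamma$. Throughout $\R^3+\ri K$, the $N$ occupied eigenvalues of $H(z)$ stay disjoint from the other ones.
\item[(ii)] If $\nu$ is a norm and $|e_{\Lambda,0}-e_\per|\le C\re^{-\nu(\Lambda)}$ for large supercells, then $\nu\le\tau$.
\end{enumerate}
\end{theorem}

For such crystals, the energy alone converges exactly at the decay rate of the density matrix. Our last result, proved in Section~\ref{sec:nonlinear}, shows how far (A1) can be relaxed.

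\begin{proposition}[Role of the gap]\label{prop:gap}
Do not assume (A1).
\begin{enumerate}
\item[(i)] If $e_{\Lambda,\theta}-e_\per\le C\re^{-\kappa\ell(\Lambda)}$ for some $\kappa>0$ and all large supercells $(\Lambda,\theta)$, then $N$ is an integer and $a\le b$.
\item[(ii)] If $N$ is an integer, $a\le b$ and $V_0$ has a direct gap, then $|e_{\Lambda,\theta}-e_\per|\le C\re^{-\tau(\Lambda)}$ for large supercells.
\end{enumerate}
\end{proposition}

Three limitations should be noted. First, the lower bounds in Theorems~\ref{th:main} and~\ref{th:generic} concern the family of all supercells. Along one fixed sequence $L\Lat$ the energy can converge strictly faster, as Section~\ref{sec:faster} shows. Second, we do not know whether $K=K_\gamma$ for every insulator. Third, Proposition~\ref{prop:gap} leaves open the case where $a=b$ and the two bands touch at the same $q$.

\section{Bloch transform and supercell Bloch transform}\label{sec:Bloch}

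\subsection{Complex fibers}

The operators $V$ and $z\cdot\nabla$ are infinitesimally bounded with respect to $\Delta$. So $H(z)$ is a holomorphic family with compact resolvent~\cite[Chapter VII]{Kato}, jointly in $z$ and in the complex potential $V\in L^2_\per$. Locally uniformly in these parameters, its spectrum lies in a sector $\{|\Im E|\le\Re E+C\}$. Suppose that, at some parameter, no eigenvalue has real part $M_0$. Then, nearby, the eigenvalues with $\Re E<M_0$ are the roots of a monic polynomial with holomorphic coefficients. We call it a \emph{local characteristic polynomial}. Eigenvalues are always counted with algebraic multiplicity.

The transpose of $H(z)$ for the bilinear form $\int_\Gamma uv$ is $H(-z)$. Consequently, $S$ and $\varrho$ are even, and $\hat S(R)=\hat S(-R)$ is real. The function $q\mapsto\re^{\ri q\cdot x}P(q)\re^{-\ri q\cdot x}$, with values in the bounded operators on $L^2(\Gamma)$, is periodic. Its Fourier coefficients have the norms $\|\1_\Gamma\gamma\1_{\Gamma+R}\|$. Thus $\R^3+\ri K_\gamma$ is the largest convex symmetric tube on which $P$ is holomorphic.

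\begin{lemma}\label{lem:pert}
Let $V$ have a direct gap.
\begin{enumerate}
\item[(i)] The functions $S_{V+w}(q)\in\C$ and $\varrho_{V+w}(q)\in L^\infty_\per$ associated with $V+w$ extend holomorphically to complex $w$ in a ball of $L^2_\per$. The ball and a bound on these functions can be chosen independently of $q\in\R^3$. The edges $a$ and $b$ depend continuously on real $w$.
\item[(ii)] $K_\gamma\subset K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Whenever $P$ is a holomorphic family of projectors of rank $N$ with values in $\mathcal B(L^2_\per,H^2_\per)$, the functions
\begin{equation}\label{eq:Srho}
S(z)=\Tr\big(H(z)P(z)\big),\qquad \varrho(z)(x)=\int_\Gamma P(z;x,x')P(-z;x,x')\,dx'
\end{equation}
are holomorphic, since $H^2_\per\subset L^\infty_\per$. They take the right values at real parameters. Part (i) follows from the Riesz formula for $P$ and the compactness of $\R^3/\Lat^*$.

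For (ii), consider a bounded convex open subset of $\R^3+\ri K_\gamma$ that meets $\R^3$. Choose $c$ such that $T(z):=(H(z)+c)^{-1}$ exists on it. By the identity theorem, $P(z)$ is a projector of rank $N$ that commutes with $T(z)$. As $T(z)$ is injective, $TP+1-P$ is invertible. Hence $P=TP(TP+1-P)^{-1}$ is holomorphic with values in $\mathcal B(L^2_\per,H^2_\per)$, and~\eqref{eq:Srho} applies.
\end{proof}

\subsection{Supercell fibers}

On the supercell $(\Lambda,\theta)$, the operator $-\frac12\Delta+V$ is the direct sum of the $H(q)$ over the $n$ points of the grid $(\theta+\Lambda^*)/\Lat^*$. For a continuous periodic function $f$, the quadrature error is
\begin{equation}\label{eq:Q}
Q_{\Lambda,\theta}(f):=\frac1n\sum_{q\in(\theta+\Lambda^*)/\Lat^*}f(q)-\fint_{\Gamma^*}f=\sum_{R\in\Lambda\setminus\{0\}}\hat f(R)\,\re^{\ri\theta\cdot R},
\end{equation}
where the last expression is the Fourier series in $\theta$. In the linear model, the errors on the energy and on the density are $Q_{\Lambda,\theta}(S)$ and $Q_{\Lambda,\theta}(\varrho)$.

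\section{Proof of Proposition~\ref{prop:lin}: the linear case}\label{sec:linear}

\subsection{Convergence of Riemann sums}

For a norm $\nu$, let $B_\nu:=\{y:\ |y\cdot x|<\nu(x)\text{ for all }x\ne0\}$. Thus $B_\nu\subset K$ is equivalent to $\nu\le\tau$.

\begin{lemma}\label{lem:Riemann}
Let $f$ be even and periodic, with $\sum_R\|\hat f(R)\|<\infty$, and let $\nu,\nu'$ be norms.
\begin{enumerate}
\item[(i)] If $\|\hat f(R)\|\le C\re^{-\nu(R)}$ for all $R$, then $\|Q_{\Lambda,\theta}(f)\|\le C'\re^{-\nu(\Lambda)}$.
\item[(ii)] If $\|Q_{\Lambda,0}(f)\|\le C(\re^{-\nu(\Lambda)}+\re^{-\nu'(\Lambda)})$ for large supercells, then $B_\nu\cap B_{\nu'}\subset K(f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The open $\nu$-balls of radius $\nu(\Lambda)/2$ centred on $\Lambda$ are disjoint. So at most $(2j+1)^3$ points of $\Lambda$ satisfy $\nu(R)\le j\nu(\Lambda)$. By~\eqref{eq:Q}, the error is at most $C\sum_{j\ge1}(2j+3)^3\re^{-j\nu(\Lambda)}$, and $\nu(\Lambda)\ge\nu(\Lat)>0$.

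(ii) Given $R\ne0$, choose a basis $(a_1,a_2,a_3)$ of $\Lat$ with $R\in\Z a_1$, and set
\begin{equation}\label{eq:thin}
\Lambda_m:=\Z R+m\Z a_2+m\Z a_3 .
\end{equation}
For any given norm, $R$ is a shortest vector of $\Lambda_m$ when $m$ is large. As $m\to\infty$, $Q_{\Lambda_m,0}(f)$ tends to $t(R):=2\sum_{j\ge1}\hat f(jR)$. Hence $\|t(R)\|\le C(\re^{-\nu(R)}+\re^{-\nu'(R)})$ for large $R$. M\"obius inversion gives $2\hat f(R)=\sum_{j\ge1}\mathrm m(j)\,t(jR)$, with $|\mathrm m(j)|\le1$. So $\hat f(R)$ obeys a bound of the same form, which gives the claim.
\end{proof}

\subsection{Location of the complex spectrum}

The lowest eigenfunction $\psi_0\in H^2_\per$ of $H(0)$ is continuous and strictly positive, by Harnack's inequality~\cite{Simon}. Since $\nabla\psi_0/\psi_0\in L^6_\per$, the operator
\[
A(q):=\psi_0(-\ri\nabla+q)\psi_0^{-1}:\ H^1_\per\to(L^2_\per)^3
\]
is closed. Expanding and using the equation for $\psi_0$, we get $A(q)^*A(q)=2(H(q)-\eps_1(0))$. Thus $\Sigma=\eps_1(0)$. Moreover, $A(q)u=0$ forces $u$ to be a multiple of $\re^{-\ri q\cdot x}\psi_0$, so that
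\begin{equation}\label{eq:bottom}
\eps_1(q)=\Sigma\quad\Longleftrightarrow\quad q\in\Lat^* .
\end{equation}

\begin{lemma}\label{lem:Dirac}
Let $E$ be an eigenvalue of $H(q+\ri y)$, and write $2(E-\Sigma)=\lambda^2$. Then $\lambda$ is within distance $|y|$ of the set $\{0\}\cup\{\pm\sqrt{2(\eps_j(q)-\Sigma)}:j\ge1\}$. In particular, $|\Im\lambda|\le|y|$ and $\Re E\ge\Sigma-|y|^2/2$.
\end{lemma}

\begin{proof}
On $L^2_\per\oplus(L^2_\per)^3$, consider the self-adjoint operators
\[
\mathbb A:=\begin{pmatrix}0&A(q)^*\\A(q)&0\end{pmatrix},\qquad
\mathbb Y:=\begin{pmatrix}0&y^T\\y&0\end{pmatrix},\qquad\|\mathbb Y\|=|y| .
\]
The spectrum of $\mathbb A$ is contained in the set of the statement. On $H^2_\per$ we have
\[
2(H(q+\ri y)-\Sigma)=(A(q)^*+\ri y^T)(A(q)+\ri y).
\]
If $\lambda\ne0$ and $u$ is an eigenvector for $E$, then $(u,\lambda^{-1}(A(q)+\ri y)u)$ is an eigenvector of $\mathbb A+\ri\mathbb Y$ with eigenvalue $\lambda$. Therefore $\operatorname{dist}(\lambda,\sigma(\mathbb A))\le|y|$.
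\end{proof}

\begin{lemma}\label{lem:Martin}
If $a<b$, there is $E_*\in(a,b)$ such that $H(q+\ri y)$ has no eigenvalue on the line $\Re E=E_*$ when $|y|<h$.
\end{lemma}

\begin{proof}
We have $\Sigma<a$ by~\eqref{eq:bottom}. For $\Im E\ge0$, with the principal square root of each factor, let
\[
\Phi(E):=\int_\Sigma^E\frac{(t-E_*)\,dt}{\sqrt{2(t-\Sigma)}\sqrt{t-a}\sqrt{t-b}} .
\]
We choose $E_*\in(a,b)$ so that the integral over $(a,b)$ vanishes, and we set $M(E)=M(\overline E):=\Im\Phi(E)$.

The continuous function $M$ vanishes on $\sigma_*:=[\Sigma,a]\cup[b,\infty)$. On the rest of the real axis, $M$ is positive and $\Phi'$ is purely imaginary. By reflection, $M$ is harmonic outside $\sigma_*$. Its maximum on $[a,b]$ is attained at $E_*$. The substitution $t=\Sigma+(b-\Sigma)\,\mathrm{dn}^2(u,k)$ gives $M(t)=\sqrt{2(b-\Sigma)}\,Z(u,k)$ there, so $M(E_*)=h$.

For $\Im E>0$, the angle $\vartheta_t:=\arg(E-t)\in(0,\pi)$ increases with $t\in\R$. Hence
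\[
2\arg\Phi'(E)=2\vartheta_{E_*}-\vartheta_\Sigma-\vartheta_a-\vartheta_b\in(-\pi,\pi).
\]
So $\Re\Phi'>0$, which means that $M$ increases with $|\Im E|$. It follows that $M\ge0$, that $M$ is subharmonic on $\C$, and that $M\ge h$ on the line $\Re E=E_*$. It thus suffices to prove that
\begin{equation}\label{eq:M}
M(E)\le|y|\qquad\text{for all }E\in\sigma(H(q+\ri y)).
\end{equation}

Since $\Phi'(E)-(2(E-\Sigma))^{-1/2}=O(|E|^{-3/2})$, we have $M(E)\le|\Im\sqrt{2(E-\Sigma)}|+C$. By Lemma~\ref{lem:Dirac}, $M\le|y|+C$ on $\sigma(H(q+\ri y))$. To remove this constant, we use Vesentini's argument~\cite{Ransford}. Fix $q$, a unit vector $\omega\in\R^3$ and $\eta>0$. For $\zeta\in\C$, let
\[
u(\zeta):=\max\Big(\{0\}\cup\big\{M(E)-\eta(\Re E-\Sigma):\ E\in\sigma(H(q+\zeta\omega))\big\}\Big).
\]
Locally, only the roots of one local characteristic polynomial contribute. These roots are continuous in $\zeta$, and locally holomorphic outside a discrete set. So $u$ is continuous and subharmonic.

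The function $u$ vanishes on $\R$, because the spectrum then lies in $\sigma_*$. Also, $u\le|\Im\zeta|+C+\eta|\Im\zeta|^2/2$ by Lemma~\ref{lem:Dirac}. The three lines theorem in the strip $0\le\Im\zeta\le Y$ gives
\[
u(\ri t)\le\frac tY\Big(Y+C+\frac{\eta Y^2}2\Big),\qquad0\le t\le Y.
\]
Letting $\eta\to0$ and then $Y\to\infty$, we obtain~\eqref{eq:M}.
\end{proof}

\subsection{Continuation of the occupied bands}

The next lemma shows that if the sum of the occupied eigenvalues can be continued, then so can the set of these eigenvalues. For later use, we let the potential vary in $V+\cW_\C$, where $\cW_\C$ is the complexification of a finite-dimensional space $\cW$ of real trigonometric polynomials.

\begin{lemma}\label{lem:Pi}
Let $V$ have a direct gap, and let $\mathcal O\subset\C^3\times\cW_\C$ be a connected open neighbourhood of the origin. Suppose that $S_{V+W}(z)$ extends holomorphically from the origin to $\mathcal O$. Then $\Pi(E):=\prod_{j\le N}(E-\eps_j)$ extends to a monic polynomial in $E$ with coefficients holomorphic on $\mathcal O$. At each point, its roots form a subfamily of the eigenvalues of $H(z)+W$, and their sum is $S$.
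\end{lemma}

\begin{proof}
Locally, $S$ is bounded and the real parts of the eigenvalues are bounded below. So there is a local characteristic polynomial whose roots $E_1,\dots,E_m$ contain every subfamily of $N$ eigenvalues with sum $S$. For $I\subset\{1,\dots,m\}$ with $|I|=N$, put $E_I:=\sum_{j\in I}E_j$ and $\Pi_I(E):=\prod_{j\in I}(E-E_j)$. The functions
\[
\Psi_0:=\prod_I(S-E_I),\qquad\Psi_1:=\sum_I\prod_{J\ne I}(S-E_J),\qquad\Psi_2:=\sum_I\Pi_I\prod_{J\ne I}(S-E_J)
\]
are symmetric in the $E_j$, hence holomorphic.

Let $n_S$ be the number of sets $I$ with $E_I=S$. It does not depend on the local choices. The sets $\{n_S\ge1\}=\{\Psi_0=0\}$ and $\{n_S\ge2\}=\{\Psi_0=\Psi_1=0\}$ are analytic subsets of $\mathcal O$. Near the origin, $n_S=1$ because of the direct gap. So the first set is all of $\mathcal O$, and the second is nowhere dense.

Where $n_S=1$, define $\Pi:=\Pi_I$ for the unique $I$ with $E_I=S$. It equals $\Psi_2/\Psi_1$, so it is holomorphic. Its coefficients are locally bounded on $\mathcal O$, so it extends to $\mathcal O$ by Riemann's theorem. By continuity, it still divides the local characteristic polynomial, and its roots still sum to $S$.
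\end{proof}

\subsection{Proof of Proposition~\ref{prop:lin}}

(i) The inclusions follow from Lemma~\ref{lem:pert}(ii) and the definition of $K$. Let $c(q)$ be the midpoint of $\sqrt{2(\eps_N(q)-\Sigma)}$ and $\sqrt{2(\eps_{N+1}(q)-\Sigma)}$. If $|y|<h_\dir$, Lemma~\ref{lem:Dirac} shows that no eigenvalue of $H(q+\ri y)$ has $|\Re\lambda|=c(q)$. The Riesz projector on the eigenvalues with $|\Re\lambda|<c(q)$ is locally given by a fixed contour, so it is a holomorphic extension of $P$. If $a<b$ and $|y|<h$, we use instead the eigenvalues with $\Re E<E_*$, and Lemma~\ref{lem:Martin}.

(ii) Let $y\in K_S$ and $z=q+\ri y$. Apply Lemma~\ref{lem:Pi} with $\cW=\{0\}$ and $\mathcal O=\R^3+\ri K_S$. By triangularization, the roots of $\Pi$ are the eigenvalues of $H(z)$ on some invariant subspace of dimension $N$. If $(u_j)$ is an orthonormal basis of this subspace, the min-max principle gives
\[
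\Re S(z)=\sum_{j=1}^N\Re\langle u_j,H(z)u_j\rangle=\sum_{j=1}^N\langle u_j,H(q)u_j\rangle-\frac N2|y|^2\ge S(q)-\frac N2|y|^2 .
\]
Since $\hat S$ is real and even, this reads
\[
\frac N2|y|^2+\sum_{R\ne0}\hat S(R)\big(\cosh(y\cdot R)-1\big)\re^{\ri q\cdot R}\ge0\qquad\text{for all }q .
\]
As in Carath\'eodory's inequality, the Fourier coefficients of a non-negative function are bounded by its mean. This is~\eqref{eq:Cara}, and it extends to $\overline{K_S}$ by continuity.

(iii) If the open convex symmetric set $K_S$ is unbounded, it contains a line $\R\omega$, with $|\omega|=1$. Take $y=t\omega$ in~\eqref{eq:Cara} and let $t\to\infty$. We get $\hat S(R)=0$ whenever $\omega\cdot R\ne0$, so $S(\zeta\omega)=S(0)$ for all $\zeta\in\C$.

Write the roots of $\Pi$ at $z=\zeta\omega$ as $\Sigma+\lambda_j^2/2$. Lemma~\ref{lem:Dirac} gives $|\Im\lambda_j|\le|\Im\zeta|$, and then
\[
\sum_j(\Re\lambda_j)^2=2(S(0)-N\Sigma)+\sum_j(\Im\lambda_j)^2\le C+N|\Im\zeta|^2 .
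\]
The coefficients of $\Pi$ are therefore entire functions of $\zeta$, of polynomial growth and bounded on $\R$. So they are constant, and $\eps_1(t\omega)=\Sigma$ for all real $t$. This contradicts~\eqref{eq:bottom}.\qed

\section{Proof for the nonlinear rHF case}\label{sec:nonlinear}

In this section $V=V_0$. We set $F(q):=\sum_j\min(\eps_j(q)-\eps_F,0)$.

\subsection*{Step 1: \textit{Comparison of the energies}}

By~\eqref{eq:sc}, $e_\per=\fint F+N\eps_F-\frac12D(\rho_0)$. Let $\gamma'$ be an admissible supercell state with an $\Lat$-periodic density. Expanding the Coulomb term around $\rho_0$, we find that its energy per cell exceeds $e_\per$ by
\begin{equation}\label{eq:expand}
\frac1n\Tr\big((-\tfrac12\Delta+V_0-\eps_F)\gamma'\big)-\fint_{\Gamma^*}F+\frac12D(\rho_{\gamma'}-\rho_0).
\end{equation}
The first term is at least the average of $F$ over the grid. Taking for $\gamma'$ a minimizer, we obtain for every crystal
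\begin{equation}\label{eq:lower}
e_{\Lambda,\theta}-e_\per\ge Q_{\Lambda,\theta}(F)+\tfrac12D(\rho_{\Lambda,\theta}-\rho_0).
\end{equation}

Now assume that $N$ is an integer, that $a\le b$ and that there is a direct gap. This is the case under (A1). The charge constraint forces $\eps_F\in[a,b]$. So $F=S-N\eps_F$, and the fibers of $\gamma_0$ are the $P(q)$. Put $\delta:=Q_{\Lambda,\theta}(\varrho)$. The direct sum of the $P(q)$ over the grid is admissible, and its density is $\rho_0+\delta$. Inserting it in~\eqref{eq:expand} and using~\eqref{eq:lower}, we get
\begin{equation}\label{eq:sandwich}
\tfrac12D(\rho_{\Lambda,\theta}-\rho_0)\le e_{\Lambda,\theta}-e_\per-Q_{\Lambda,\theta}(S)\le\tfrac12D(\delta).
\end{equation}

For $s<1$, the set $s\overline K$ is compact in $K(\varrho)$. Shifting the contour in the Fourier integral gives $\|\hat\varrho(R)\|_{L^\infty}\le C_s\re^{-s\tau(R)}$. Also, \eqref{eq:Cara} gives $|\hat S(R)|\le C\re^{-\tau(R)}$. By Lemma~\ref{lem:Riemann}(i),
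\begin{equation}\label{eq:linerr}
|Q_{\Lambda,\theta}(S)|\le C\re^{-\tau(\Lambda)},\qquad\|\delta\|_{L^\infty}\le C_s\re^{-s\tau(\Lambda)} .
\end{equation}
With $s=3/4$, inequality~\eqref{eq:sandwich} yields
\begin{equation}\label{eq:leading}
e_{\Lambda,\theta}-e_\per=Q_{\Lambda,\theta}(S)+O\big(\re^{-\frac32\tau(\Lambda)}\big).
\end{equation}
This proves the energy bound of Theorem~\ref{th:main}(i), and also Proposition~\ref{prop:gap}(ii).

\subsection*{Step 2: \textit{Comparison of the densities}}

Assume (A1), and let $w:=V_{\Lambda,\theta}-V_0=(\rho_{\Lambda,\theta}-\rho_0)*G$. By~\eqref{eq:sandwich},
\[
\|w\|_{L^2}^2\le CD(\rho_{\Lambda,\theta}-\rho_0)\le CD(\delta)\le C\|\delta\|_{L^\infty}^2 .
\]
For large supercells this is small, so $V_0+w$ still satisfies $a<b$. The linear problem with potential $V_0+w$ then has a unique minimizer, which fills the $N$ lowest bands. Hence $\rho_{\Lambda,\theta}$ is the average of $\varrho_{V_0+w}$ over the grid, while $\rho_0+\delta$ is the average of $\varrho_{V_0}$. Lemma~\ref{lem:pert}(i) and Cauchy's estimates give
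\[
\|\rho_{\Lambda,\theta}-\rho_0-\delta\|_{L^\infty}\le C\|w\|_{L^2}.
\]
We also have $\|w\|_{L^\infty}\le C\|\rho_{\Lambda,\theta}-\rho_0\|_{L^\infty}$. Combining the two bounds on $w$, we obtain
\begin{equation}\label{eq:equiv}
C^{-1}\|\delta\|_{L^\infty}\le\|\rho_{\Lambda,\theta}-\rho_0\|_{L^\infty}\le C\|\delta\|_{L^\infty}.
\end{equation}
Together with~\eqref{eq:linerr}, this completes the proof of Theorem~\ref{th:main}(i).

\subsection*{Step 3: \textit{Optimality}}

Under the hypothesis of Theorem~\ref{th:main}(ii), inequality~\eqref{eq:equiv} gives $\|Q_{\Lambda,0}(\varrho)\|_{L^\infty}\le C\re^{-\nu(\Lambda)}$. Then~\eqref{eq:sandwich} gives $|Q_{\Lambda,0}(S)|\le C\re^{-\nu(\Lambda)}$. By Lemma~\ref{lem:Riemann}(ii), $B_\nu\subset K(S)\cap K(\varrho)=K$. This means that $\nu\le\tau$.\qed

\subsection*{Step 4: \textit{Overlapping bands}}

We prove Proposition~\ref{prop:gap}(i). By~\eqref{eq:lower}, the function $\theta\mapsto C\re^{-\kappa\ell(\Lambda)}-Q_{\Lambda,\theta}(F)$ is non-negative. Bounding its Fourier coefficients by its mean, we get $|\hat F(R)|\le C\re^{-\kappa\ell(\Lambda)}$ for $R\in\Lambda\setminus\{0\}$. The lattices~\eqref{eq:thin} then give $|\hat F(R)|\le C\re^{-\kappa|R|}$ for large $R$. So $F$ is real-analytic.

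The spectrum of $H_0$ is absolutely continuous~\cite[Theorem XIII.100]{RS}, so the Fermi surface $\{q:\eps_F\in\sigma(H(q))\}$ is a null set. Let $q$ and $q'$ lie outside it. On the line through these points, the eigenvalues can be labelled as real-analytic functions $\lambda_j$~\cite[Theorem VII.3.9]{Kato}. Let $J$ be the set of labels such that $\lambda_j(q)<\eps_F$. Then $F=\sum_{j\in J}(\lambda_j-\eps_F)$ near $q$, and hence on the whole line.

At $q'$, the only set of labels for which such a sum equals $F(q')$ is $\{j:\lambda_j(q')<\eps_F\}$. So the number of eigenvalues below $\eps_F$ is constant outside the Fermi surface. Its mean is $N$. Therefore $N$ is an integer and $\eps_N<\eps_F<\eps_{N+1}$ on a dense set, which gives $a\le b$.\qed

\section{Proof of Theorem~\ref{th:generic}: generic insulators}\label{sec:generic}

We may assume that $N$ is an integer, since otherwise $\mathcal M$ is empty.

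\subsection*{Step 1: \textit{From nuclear densities to potentials}}

For $f\in X$, let $V_f:=U+f*G$. Let $\mathcal G\subset X$ be the open set on which $a<b$, and put
\[
\rho[V]:=\fint_{\Gamma^*}\varrho_V,\qquad m(f):=\rho[V_f]-N/|\Gamma|-f .
\]
Then $V_f=U-m(f)*G+\rho[V_f]*G$, so $V_f$ is the self-consistent potential of $\mu+m(f)$. By uniqueness of the ground state, $f\mapsto m(f)$ is a bijection from $\mathcal G$ onto $\mathcal M$.

By Lemma~\ref{lem:pert}, this map is smooth. Its differential is $f'\mapsto\chi(f'*G)-f'$, where $\chi$ is the differential of $\rho[\cdot]$ and is bounded from $L^2_\per$ to $L^\infty_\per$. The first term is compact on $X$. Since $\rho[V]$ is the gradient of the concave function $V\mapsto\fint S_V$, we have $\int v\chi v\le0$ for real $v$. Thus $f'=\chi(f'*G)$ implies $D(f')\le0$, that is, $f'=0$.

The differential is therefore invertible. So $\mathcal M$ is open and diffeomorphic to $\mathcal G$, and it suffices to find a residual subset of $\mathcal G$.

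\subsection*{Step 2: \textit{Analyticity with respect to the potential}}

Let $B$ be a symmetric convex polytope with rational vertices and non-empty interior. Let $\nu_B(x):=\max_{y\in B}y\cdot x$. For $j\in\N$, the set
\[
\mathcal F_{B,j}:=\big\{f\in\mathcal G:\ |\hat S_{V_f}(R)|\le j\,\re^{-\nu_B(R)}\text{ for all }R\ne0\big\}
\]
is closed in $\mathcal G$, so its boundary is nowhere dense. The points that lie on none of these countably many boundaries form a residual set. Fix $f$ in this set, write $V=V_f$, and take $B\subset K_S$. Then $f$ belongs to some $\mathcal F_{B,j}$, hence to its interior.

Let $W_1,\dots,W_d$ be a basis of a space $\cW$ of real trigonometric polynomials with mean zero. Each $W_i$ belongs to $X*G$. Let $c_R(t)$ be the coefficient $\hat S(R)$ for the potential $V+\sum t_iW_i$. On a small polydisc independent of $R$, the functions $c_R$ are holomorphic and uniformly bounded, by Lemma~\ref{lem:pert}(i). For real $t$, they satisfy $|c_R(t)|\le C\re^{-\nu_B(R)}$.

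Apply the two-constants theorem~\cite{Ransford} in each variable in turn. The harmonic measure of the real diameter of a disc tends to $1$ at the centre. So for every $s<1$ there is a smaller polydisc on which $|c_R(t)|\le C\re^{-s\nu_B(R)}$ for all $R$. Hence $S_{V+W}(z)$ is holomorphic for $\Im z\in s\operatorname{int}B$ and small $W\in\cW_\C$. Lemma~\ref{lem:Pi} applies on this set.

\subsection*{Step 3: \textit{Occupied and empty bands do not meet}}

Fix $z_0$ with $\Im z_0\in\operatorname{int}B$, and a root $E_0$ of $\Pi$ at $(z_0,0)$. We claim that its multiplicity as a root equals its algebraic multiplicity as an eigenvalue of $H(z_0)$.

\emph{Choice of $\cW$.} For given $(E,W)$, let
\[
\mathcal N:=\ker(H(z_0)+W-E),\qquad\mathcal N':=\ker(H(-z_0)+W-E).
\]
These spaces have the same dimension, since the two operators are transposes of index zero. Their elements are continuous. A solution in $H^2_{\rm loc}$ of a Schr\"odinger equation with potential in $L^{3/2}_{\rm loc}(\R^3)$ that vanishes on an open set is zero~\cite{JK}. Applying this to $\re^{\ri z_0\cdot x}\psi$, we see that $\phi\psi\not\equiv0$ for all non-zero $\psi\in\mathcal N$ and $\phi\in\mathcal N'$.

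By compactness of the unit spheres of $\mathcal N$ and $\mathcal N'$ at $(E_0,0)$, there is a finite symmetric set of frequencies on which every such product has a non-zero Fourier coefficient. Let $\cW$ consist of the real trigonometric polynomials with these frequencies and mean zero. Then
\begin{equation}\label{eq:beta}
\beta_{\phi,\psi}(\dot E,\dot W):=\int_\Gamma(\dot W-\dot E)\,\phi\psi\quad\text{is a non-zero linear form on }\C\times\cW_\C
\end{equation}
for all non-zero $\psi\in\mathcal N$ and $\phi\in\mathcal N'$. This remains true for $(E,W)$ near $(E_0,0)$. Indeed, normalized counterexamples would be bounded in $H^2_\per$, and a subsequence would converge in $L^2_\per$ to a counterexample at $(E_0,0)$.

\emph{Reduction to a matrix.} Let $J(W):\C^m\to H^2_\per$ be a holomorphic basis of the spectral subspace of $H(z_0)+W$ for the eigenvalues near $E_0$. Write $(H(z_0)+W)J=J\mathsf A$, with $\mathsf A=\mathsf A(W)$ an $m\times m$ matrix. Let $\psi=Jv\in\mathcal N$ and $\phi\in\mathcal N'$, and put $\xi:=J^T\phi$. Then $(\mathsf A-E)v=0$ and $\xi^T(\mathsf A-E)=0$. Differentiating the relation $(H(z_0)+W-E)J=J(\mathsf A-E)$, applying it to $v$ and pairing with $\phi$, we get
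\begin{equation}\label{eq:FH}
\beta_{\phi,\psi}(\dot E,\dot W)=\xi^T(\dot{\mathsf A}-\dot E)v .
\end{equation}

By Step 2 and Lemma~\ref{lem:Pi}, $\det(E-\mathsf A(W))=p_1p_2$, where $p_1$ collects the roots of $\Pi$ near $E_0$. Both factors are monic polynomials in $E$ with coefficients holomorphic in $W$. If the claim is false, both vanish at $(E_0,0)$. Near this point, $Y:=\{p_1=p_2=0\}$ is then a non-empty analytic set, of codimension at most two at each of its points. The determinant and its differential vanish on $Y$.

\emph{The contradiction.} First, $\dim\mathcal N\ge2$ on $Y$. Otherwise, the adjugate of $E-\mathsf A$ would be the product of a non-zero right null vector and a non-zero left null vector. By Jacobi's formula, the vanishing of the differential would make the right-hand side of~\eqref{eq:FH} zero, contrary to~\eqref{eq:beta}.

Next, among the regular points of $Y$, choose one where $\dim\mathcal N$ is minimal. This dimension is constant on $Y$ nearby, so each null vector $v$ extends to a holomorphic field of null vectors on $Y$. Differentiating $(\mathsf A-E)v=0$ along $Y$ and using~\eqref{eq:FH}, we see that every $\beta_{\phi,\psi}$ vanishes on the tangent space of $Y$. The linear map $\phi\otimes\psi\mapsto\beta_{\phi,\psi}$ therefore has rank at most two.

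Restrict this map to the tensor product of a plane in $\mathcal N'$ and a plane in $\mathcal N$. Its kernel contains a two-dimensional space of complex $2\times2$ matrices. The determinant is a quadratic form on that space, so it has a non-trivial zero. This zero is a non-zero tensor $\phi\otimes\psi$ with $\beta_{\phi,\psi}=0$. This contradicts~\eqref{eq:beta} and proves the claim.

\subsection*{Step 4: \textit{Conclusion}}

By the claim, the Riesz projector of $H(z)$ on the roots of $\Pi$ has rank $N$ for $\Im z\in\operatorname{int}B$. It is holomorphic and extends $P$, so $\operatorname{int}B\subset K_\gamma$. The interiors of the polytopes $B$ exhaust $K_S$. Together with Proposition~\ref{prop:lin}(i), this proves (i).

Under the hypothesis of (ii), estimate~\eqref{eq:leading} gives $|Q_{\Lambda,0}(S)|\le C(\re^{-\nu(\Lambda)}+\re^{-\frac32\tau(\Lambda)})$. By Lemma~\ref{lem:Riemann}(ii), $B_\nu\cap\frac32K\subset K_S=K$. If the convex set $B_\nu$ were not contained in $K$, it would contain a point of $\partial K$. Such a point lies in $\frac32K$ but not in $K$, which is impossible. So $B_\nu\subset K$ and $\nu\le\tau$.\qed

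\section{Exactly solvable examples}\label{sec:examples}

For $k\in(0,1)$, let $T_k$ be the period of $\mathrm{sn}^2(\cdot,k)$, and let $v_k(x):=T_k^2k^2\big(\mathrm{sn}^2(T_kx,k)-\frac12\big)$. This Lam\'e potential has period $1$. The spectrum of $-\frac12\partial_x^2+v_k$ is $[0,a_k]\cup[b_k,\infty)$, where
\[
a_k=\tfrac12T_k^2(1-k^2),\qquad b_k=\tfrac12T_k^2,
\]
and the largest imaginary part of the quasi-momentum in the gap is $h_k:=T_k\max Z(\cdot,k)$~\cite[Chapter XXIII]{WW}. As $k\to1$, we have $a_k\to0$, $b_k\to\infty$ and $h_k\to\infty$.

By~\cite{Kohn}, the first band function $\eps^k$ and its projector are holomorphic for $|\Im q|<h_k$. On the boundary of this strip, $\eps^k$ is singular only at the square-root branch points $\pi\pm\ri h_k+2\pi\Z$. Consequently (see~\cite{HV}),
\begin{equation}\label{eq:Kohn}
|\widehat{\eps^k}(j)|\sim c_k\,j^{-3/2}\re^{-h_kj}\quad\text{as }j\to\infty,\qquad c_k>0 .
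\end{equation}

Any smooth potential $V$ with $a<b$ is, up to a constant, the self-consistent potential of $\mu:=\rho[V]+\Delta V/(4\pi)$. The density $\rho[V]$ is smooth, and it is strictly positive because $\psi_0>0$. Replacing $V$ by $t^{-2}V(\cdot/t)$ changes $\mu$ into
\[
t^{-3}\Big(\rho[V]+\frac{\Delta V}{4\pi t}\Big)(\cdot/t),
\]
which is positive for large $t$. This dilation multiplies $S$ by $t^{-2}$, and it preserves $(a-\Sigma)/(b-\Sigma)$, $h\ell(\Lat)$ and $\tau(\Lat)$. The arguments below apply equally to the dilated crystals, so we write them for $t=1$.

\subsection{Proof of Theorem~\ref{th:explicit}(ii)}

Take $\Lat=\Z^3$, $N=1$ and $V=v_k(x_1)+v_l(x_2)+v_l(x_3)$. For $l$ close to $1$,
\[
\Sigma=0,\qquad a=a_k+2a_l<b=b_k .
\]
By the intermediate value theorem, we can choose $k=k(l)$, tending to $\sqrt{1-r}$ as $l\to1$, such that $a/b=r$. Then $h_k/h\to1$. Fix $l$ so that $h_l>h_k$ and $h_k<\min(1+\eta,\frac32)\,h$.

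We have $S(q)=\eps^k(q_1)+\eps^l(q_2)+\eps^l(q_3)$. By~\eqref{eq:Q} and~\eqref{eq:Kohn}, $|Q_{L\Lat,0}(S)|\sim2c_kL^{-3/2}\re^{-h_kL}$. The remainder in~\eqref{eq:leading} is $O(\re^{-\frac32hL})$, which is negligible. Hence
\[
|e_L-e_\per|\sim2c_kL^{-3/2}\re^{-h_kL},
\]
and this exceeds $\re^{-(1+\eta)hL}$ for large $L$.\qed

\subsection{A fixed sequence of supercells can converge faster}\label{sec:faster}

Take $V=v_k(x_1)+v_k(x_2)+v_l(x_3)$ with $k^2>\frac12$. Choose $l$ so close to $1$ that $2a_k+a_l<b_k<b_l$ and $h_l\ge3h_k$. We regard $V$ as periodic for the lattice $\Lat=\{R\in\Z^3:R_1+R_2\in3\Z\}$, with $N=3$.

The projector $\gamma_0$ is the tensor product of the three one-dimensional band projectors. So $K_\gamma$ contains the box $(-h_k,h_k)^2\times(-h_l,h_l)$. The coefficients $\hat S(R)$ vanish off the coordinate axes. On the axes, they are three times the one-dimensional ones, so $K_S$ equals this box by~\eqref{eq:Kohn}. Thus $K$ is the same box, and $\tau(\Lat)=\tau(1,-1,0)=2h_k$.

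The non-zero points of $\Lat$ on the axes satisfy $\tau(R)\ge3h_k$. It follows from~\eqref{eq:Q} and~\eqref{eq:leading} that
\[
|e_L-e_\per|\le C\re^{-3h_kL}=C\re^{-\frac32\tau(L\Lat)} .
\]
So the bound on the energy need not be sharp along a prescribed sequence of supercells, even when $K_S=K_\gamma$.

\end{document}
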